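\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ddb}{\mathbb{D}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Small Kreiss constants and similarity to a contraction]
{Small Kreiss constants and similarity to a contraction for single operators and commuting products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider Hilbert space operators whose Kreiss constant tends to $1$ at the unit circle, in the sense that $\norm{(\lambda-T)^{-1}}\leq (1+\eps(|\lambda|-1))/(|\lambda|-1)$ for $|\lambda|>1$, where $\eps$ is nondecreasing. We prove that this condition forces $T$ to be similar to a contraction if and only if $\int_0^1\sqrt{\eps(s)}\,ds/s<\infty$. Nothing is assumed about the peripheral spectrum. This settles the problem left open by work of Chalmoukis, Tsikalas and Yakubovich. Under the same integral condition, every finite product of commuting operators of this kind is similar to a contraction. In particular this holds for products of commuting $\rho$-contractions. We also obtain a version for Jordan domains with analytic boundary.
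\end{abstract}

\section{Introduction}
Let $T$ be a Hilbert space operator with spectrum in the closed unit disc. The Kreiss condition
\begin{equation}\label{Kreiss}
\norm{(\lambda-T)^{-1}}\leq \frac{K}{|\lambda|-1},\qquad |\lambda|>1,
\end{equation}
has very different consequences for $K=1$ and for $K>1$. If it holds with $K=1$, even just for $\lambda$ near the unit circle, then $T$ is a $\rho$-contraction for some $\rho$. By a theorem of Sz.-Nagy and Foia\c{s} \cite{SF}, $T$ is then similar to a contraction. See \cite{OA,HdV,PT} for optimal constants and recent extensions. By contrast, no value $K>1$ is small enough to imply power boundedness \cite{STW,Ni,CTY}.

This paper locates the threshold between these two situations. Let $\eps\colon(0,\infty)\to[0,\infty)$ be nondecreasing. We write $T\in\K(\eps)$ if $\sigma(T)\subset\overline{\Ddb}$ and
\begin{equation}\label{Keps}
\norm{(\lambda-T)^{-1}}\leq \frac{1+\eps(|\lambda|-1)}{|\lambda|-1},\qquad |\lambda|>1.
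\end{equation}
Conditions of this type were studied by Chalmoukis, Tsikalas and Yakubovich \cite{CTY}. They showed that a suitable positive $\eps$ yields similarity to a contraction, provided that $\sigma(T)$ meets the circle at a single point and the resolvent obeys a growth restriction along the circle. They also gave counterexamples for less restrictive choices of $\eps$. This leaves open whether some strictly positive $\eps$ works for all operators and, if so, which ones do. Our first result, whose proof is completed in Section \ref{Sharp}, answers both questions.

\begin{theorem}\label{Th11}
For a nondecreasing $\eps\colon(0,\infty)\to[0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] Every Hilbert space operator in $\K(\eps)$ is similar to a contraction.
\item[(ii)] Every Hilbert space operator in $\K(\eps)$ is power bounded.
\item[(iii)] The function $\sqrt{\eps}$ satisfies the Dini condition
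\begin{equation}\label{Dini}
\int_0^1\sqrt{\eps(s)}\,\frac{ds}{s}<\infty.
\end{equation}
\end{itemize}
\end{theorem}

For example, an estimate $\norm{(\lambda-T)^{-1}}\leq (|\lambda|-1)^{-1}+C$ implies similarity to a contraction. If $\eps(s)=(\log\frac1s)^{-p}$ near $0$, then (i) holds exactly when $p>2$.

The implication (iii)$\Rightarrow$(i) is the case $d=1$ of a result on commuting families, established in Section \ref{Automatic}.

\begin{theorem}\label{Th12}
Assume \eqref{Dini}. If $A_1,\ldots,A_d\in\K(\eps)$ commute, then $A_1\cdots A_d$ is similar to a contraction. The similarity constant is bounded in terms of $\eps$ and $d$.
\end{theorem}

This does not follow from the case $d=1$ alone. Indeed Pisier \cite{Pi}, extending work of Petrovi\'c \cite{Pe}, found two commuting operators, each similar to a contraction, whose product is not polynomially bounded. Theorem \ref{Th12} appears to be new even when $\eps$ vanishes near $0$, where it reads as follows.

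\begin{corollary}\label{Cor13}
Any finite product of commuting $\rho$-contractions is similar to a contraction. This applies in particular to commuting operators with numerical radius at most $1$.
\end{corollary}

For doubly commuting operators this goes back to Holbrook \cite{Ho1}, who showed that the product is then a $\rho'$-contraction. M\"uller \cite{Mu} showed that Holbrook's multiplicative inequality fails for operators which merely commute. We make no claim about simultaneous similarity of $A_1,\ldots,A_d$. Section \ref{Sharp} also contains a version of (iii)$\Rightarrow$(i) for Jordan domains.

Our starting point is the method by which Arrigoni and Le Merdy \cite[Lemma 4.1 and Theorem 5.1]{AL} combine dilations of commuting Ritt operators. They use the square function embedding of \cite{AFLM}, which is built from the powers of one operator. Since it intertwines the commutant, the embeddings of the members of a commuting family can be composed, and each member keeps its own estimates. Operators in $\K(\eps)$ may have the whole circle in their spectrum, so the square function estimates of the Ritt case are not available. We use instead one intertwining embedding for each time scale, and compose them across the family as in \cite{AL}. This gives a decreasing sequence of quadratic forms which the product shifts by one step, up to a summable error.

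The main new ingredient is Theorem \ref{Criterion}, which turns such a sequence into a similarity. Related criteria, based on nearness to a contraction or on an exact inequality for the operators $T^{*k}T^k$, can be found in \cite{Ho2,Ba,BY}. Two auxiliary lemmas of a classical nature are proved in Section \ref{Appendix}.

\bigskip
Our notation is as follows. Throughout, $H$ is a complex Hilbert space, $\Ndb=\{0,1,\ldots\}$, $\Ddb$ is the open unit disc and $\Tdb$ is its boundary. For commuting operators $A_1,\ldots,A_d$ and $k\in\Ndb^d$, we write $A^k=A_1^{k_1}\cdots A_d^{k_d}$. For a polynomial $F(z)=\sum_b F_bz^b$ with (possibly rectangular) matrix coefficients, we set $F(T)=\sum_b F_b\otimes T^b$ and $\norm{F}_\infty=\sup_{\Tdb}\norm{F}$. We let
$$
\kappa(T)=\sup\bigl\{\norm{F(T)}\,:\,\norm{F}_\infty\leq 1\bigr\},
$$
where matrices of all sizes are allowed. By the Sz.-Nagy dilation theorem, $\kappa(T)=1$ for a contraction. By Paulsen's theorem \cite[Theorem 9.1]{Pa}, if $\kappa(T)<\infty$ there is an invertible $L$ with $\norm{L^{-1}TL}\leq1$ and $\norm{L}\norm{L^{-1}}\leq\kappa(T)$. The symbol $\lesssim$ stands for an inequality up to an absolute constant.

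\section{Kreiss classes and their basic properties}\label{Basic}
In this section $\eps$ is an arbitrary nondecreasing function from $(0,\infty)$ into $[0,\infty)$.

\begin{lemma}\label{Damp}
If $A\in\K(\eps)$ and $0<r<1$, then $rA\in\K(\eps)$.
\end{lemma}

\begin{proof}
Let $|\lambda|=1+s$. The function $z\mapsto(\lambda-zA)^{-1}$ is holomorphic near $\overline{\Ddb}$, and its norm is at most $(1+\eps(s))/s$ on $\Tdb$. The maximum principle gives the same bound at $z=r$.
\end{proof}

For a finitely supported real sequence $c$ on $\Ndb$ and an operator $A$, put
$$
c[A]=\sum_{k\geq 0}c(k)A^{*k}A^k .
$$
We let $c^+$ be the shifted sequence, $c^+(0)=0$ and $c^+(k)=c(k-1)$ for $k\geq1$. Thus $c^+[A]=A^*c[A]A$. For a commuting family $A=(A_1,\ldots,A_d)$ and a function $c$ on $\Ndb^d$, the same formula defines $c[A]$, the sum running over $\Ndb^d$.

The next lemma is the form in which we use the construction of \cite[Lemma 4.1]{AL}.

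\begin{lemma}\label{Combine}
Let $A_1,\ldots,A_d$ be commuting operators on $H$, and let $p_1,\ldots,p_d$ be nonnegative sequences such that the operators
$$
J_i\colon H\longrightarrow\ell^2(H),\qquad J_ix=\bigl(p_i(k)^{\frac12}A_i^kx\bigr)_{k\geq0},
$$
are bounded. Define $J=(I^{\otimes d-1}\otimes J_d)\cdots(I\otimes J_2)J_1\colon H\to\ell^2(\Ndb^d;H)$. Then
$$
\norm{Jx}^2=\sum_{k\in\Ndb^d}p_1(k_1)\cdots p_d(k_d)\norm{A^kx}^2,\qquad x\in H.
$$
Moreover, for any $B$ commuting with $A_1,\ldots,A_d$, the following hold.
\begin{itemize}
\item[(1)] $\norm{JBx}\leq\norm{B}\norm{Jx}$ for all $x\in H$.
\item[(2)] If $c[B]\geq0$, then $\sum_l c(l)B^{*l}J^*JB^l\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula for $\norm{Jx}$ is immediate. Each $J_i$ satisfies $J_iB=(I\otimes B)J_i$, hence $JB=(I\otimes B)J$. This gives (1), and shows that the sum in (2) equals $J^*(I\otimes c[B])J$.
\end{proof}

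As a first application, Rota's renorming \cite{Ro} can be carried out for a whole family without leaving the class $\K(\eps)$.

\begin{lemma}\label{Renorm}
Let $A_1,\ldots,A_d\in\K(\eps)$ commute and let $\delta>0$. There is a Hilbertian norm $|\cdot|$ on $H$, with $\norm{x}\leq|x|\leq M\norm{x}$ for some $M=M(\eps,\delta,d)$, for which every $A_i$ belongs to $\K(\eps)$ and satisfies $|A_ix|^2\leq(1+\delta)|x|^2$.
\end{lemma}

\begin{proof}
Take $p_i(k)=(1+\delta)^{-k}$ in Lemma \ref{Combine} and let $R=(1+\delta)^{1/2}$. By Parseval's identity,
$$
\norm{J_ix}^2=\frac{R^2}{2\pi}\int_0^{2\pi}\norm{(Re^{it}-A_i)^{-1}x}^2\,dt
\leq\Bigl(\frac{R(1+\eps(R-1))}{R-1}\Bigr)^2\norm{x}^2.
$$
Hence $|x|=\norm{Jx}$ is equivalent to $\norm{x}$, as stated. Shifting the index $k_i$ gives $|A_ix|^2\leq(1+\delta)|x|^2$. Finally, Lemma \ref{Combine} (1) with $B=(\lambda-A_i)^{-1}$ shows that \eqref{Keps} holds for the new norm.
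\end{proof}

We now show that the orbits of an operator in $\K(\eps)$ almost decrease after a smooth averaging. The use of Parseval's identity in this context is standard, see e.g. \cite{CCEL}.

\begin{lemma}\label{Window}
Let $A\in\K(\eps)$, let $x\in H$ and set $b_k=\norm{A^kx}^2$. Let $(g_k)_{k\geq0}$ be a finitely supported real sequence, and put $g_{-1}=0$. Then for $0<s\leq1$,
$$
\sum_{k\geq0} g_k^2(b_{k+1}-b_k)\leq\frac2s\sum_{k\geq0}(g_k-g_{k-1})^2b_k+2s\,\eps(s)\sum_{k\geq0} g_k^2b_k.
$$
\end{lemma}

\begin{proof}
Let $\lambda=1+s$. For $\zeta\in\Tdb$ put $y(\zeta)=\sum_kg_k\zeta^{-k}A^kx$, so that
$$
(\lambda\zeta-A)y(\zeta)=\sum_{k\geq0}(\lambda g_k-g_{k-1})\zeta^{1-k}A^kx.
$$
By \eqref{Keps}, the norm of this vector is at least $s(1+\eps(s))^{-1}\norm{y(\zeta)}$. We square, integrate over $\Tdb$ and use $(1+\eps(s))^{-2}\geq1-2\eps(s)$. This gives
$$
\sum_k(\lambda g_k-g_{k-1})^2b_k\geq s^2\bigl(1-2\eps(s)\bigr)\sum_kg_k^2b_k.
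$$
Now
$$
(\lambda g_k-g_{k-1})^2=\lambda(g_k-g_{k-1})^2+s(g_k^2-g_{k-1}^2)+s^2g_k^2,
$$
and $\sum_k(g_k^2-g_{k-1}^2)b_k=\sum_kg_k^2(b_k-b_{k+1})$. Since $\lambda\leq2$, the result follows after dividing by $s$.
\end{proof}

For averages over $n+1$ steps, the best choice of $s$ in this estimate leads to the nonincreasing sequence
\begin{equation}\label{gamma}
\gamma_n=\inf_{0<s\leq1}\Bigl(\frac{1}{s(n+1)^2}+s\,\eps(s)\Bigr),\qquad n\in\Ndb.
\end{equation}

\begin{lemma}\label{Sum}
We have $\sum_n\gamma_n<\infty$ if and only if \eqref{Dini} holds.
\end{lemma}

\begin{proof}
Write $N=n+1$. Let $\theta=\max\bigl(\eps(N^{-1/2})^{1/2},N^{-1/2}\bigr)$ and $s=1/(N\theta)$. Then $s\leq N^{-1/2}$, hence $\eps(s)\leq\theta^2$ and
$$
\gamma_n\leq\frac{2\theta}{N}\leq\frac2N\Bigl(\sqrt{\eps(N^{-1/2})}+N^{-1/2}\Bigr).
$$
Under \eqref{Dini}, the right hand side is summable by comparison with an integral.

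Conversely, the expression in \eqref{gamma} is at least $1/N$ if $s\leq1/N$. If $s\geq1/N$, it is at least $2\sqrt{\eps(s)}/N\geq 2\sqrt{\eps(1/N)}/N$. Therefore $\gamma_n\geq N^{-1}\min\bigl(1,\sqrt{\eps(1/N)}\bigr)$. As $\eps$ is bounded on $(0,1]$, summability of $(\gamma_n)$ implies \eqref{Dini}.
\end{proof}

\section{Similarity by approximate dilation}\label{Approx}
If $T$ is a contraction, the operators $S_n=T^{*n}T^n$ decrease and satisfy $T^*S_nT=S_{n+1}$. The following theorem shows that any sequence with approximately these properties controls the functional calculus.

\begin{theorem}\label{Criterion}
Let $T$ be an operator on $H$ with spectral radius less than $1$. Let $S_0\geq S_1\geq\cdots\geq0$ be operators on $H$ such that $I\leq S_0\leq2I$ and $\norm{S_n}\to0$. Assume that
\begin{equation}\label{Shift}
T^*S_nT\leq S_{n+1}+t_nI,\qquad n\in\Ndb,
\end{equation}
where $(t_n)$ is nonnegative and nonincreasing, and $\sum_nt_n\leq\frac1{44}$. Then $\kappa(T)\leq3$.
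\end{theorem}

\begin{proof}
Note first that $\kappa(T)\leq\sum_b\norm{T^b}<\infty$. Set
$$
D_n=(S_n-S_{n+1})^{\frac12}\qquad\hbox{and}\qquad\alpha_n=(t_n-t_{n+1})^{\frac12}.
$$
Define $\Phi,E\colon H\to\ell^2(H)$ by $\Phi x=(D_nx)_{n\geq0}$ and $Ex=(\alpha_nx)_{n\geq0}$. Then $\Phi^*\Phi=S_0$, hence
\begin{equation}\label{Phi}
\norm{x}\leq\norm{\Phi x}\leq\sqrt2\,\norm{x},\qquad x\in H.
\end{equation}

\smallskip
\emph{Step 1: $\Phi$ intertwines $T$ with a contraction, up to an error.}
Assumption \eqref{Shift} says that for all $n\in\Ndb$ and $x\in H$,
$$
\sum_{i\geq n}\norm{D_iTx}^2\leq\sum_{i\geq n}\bigl(\norm{D_{i+1}x}^2+\norm{\alpha_ix}^2\bigr).
$$
Apply Lemma \ref{Triangular} with $X_ix=(D_{i+1}x,\alpha_ix)$ and $Y_i=D_iT$. It provides a contraction $U$ on $\ell^2(H\oplus H)=\ell^2(H)\oplus\ell^2(H)$, with values in $\ell^2(H)$, which we write as $U(\xi,\xi')=U_1\xi+\Lambda\xi'$. Let $V$ be the operator $(\xi_i)_{i\geq0}\mapsto U_1\bigl((\xi_{i+1})_{i\geq0}\bigr)$. Then
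\begin{equation}\label{Inter}
\Phi T=V\Phi+\Lambda E
\end{equation}
and
\begin{equation}\label{Row}
\norm{V\xi+\Lambda\xi'}^2\leq\norm{\xi}^2+\norm{\xi'}^2,\qquad\xi,\xi'\in\ell^2(H).
\end{equation}
In particular $V$ is a contraction. Applying \eqref{Row} repeatedly, we obtain
\begin{equation}\label{Row2}
\Bigl\Vert\sum_{a\geq0}V^a\Lambda\xi^{(a)}\Bigr\Vert^2\leq\sum_{a\geq0}\norm{\xi^{(a)}}^2
\end{equation}
for any finite family $(\xi^{(a)})$ in $\ell^2(H)$.

Let $\mathcal N_n\subset\ell^2(H)$ be the space of sequences supported in $\{0,\ldots,n\}$, with $\mathcal N_{-1}=\{0\}$. By Lemma \ref{Triangular}, $\Lambda\mathcal N_n\subset\mathcal N_n$ and $V\mathcal N_n\subset\mathcal N_{n-1}$. Consequently
\begin{equation}\label{Memory}
V^a\Lambda=0\quad\hbox{on }\mathcal N_{a-1},\qquad a\in\Ndb.
\end{equation}

\smallskip
\emph{Step 2: comparison of $F(T)$ and $F(V)$.}
Let $F$ be a polynomial with values in the $m'\times m$ matrices and $\norm{F}_\infty\leq1$. Let $x$ be a unit vector of $\Cdb^m\otimes H$. We keep the same names for the amplifications of $T,\Phi,E,V$ and $\Lambda$. Put
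$$
F^{[a]}(z)=\sum_{b\geq0}F_{a+b}z^b\qquad\hbox{and}\qquad y_a=F^{[a]}(T)x,\qquad a\in\Ndb.
$$
Then $y_0=F(T)x$, $y_a=0$ for large $a$, and $y_a=F_ax+Ty_{a+1}$. By \eqref{Inter},
$$
\Phi y_a=F_a\Phi x+V\Phi y_{a+1}+\Lambda Ey_{a+1}.
$$
Iterating this identity yields
\begin{equation}\label{Duhamel}
\Phi F(T)x=F(V)\Phi x+\sum_{a\geq0}V^a\Lambda Ey_{a+1}.
\end{equation}
By \eqref{Memory}, the last sum is unchanged if we delete from $Ey_{a+1}$ its coordinates of index less than $a$. What remains of this vector has squared norm
$$
\sum_{n\geq a}\alpha_n^2\norm{y_{a+1}}^2=t_a\norm{y_{a+1}}^2 .
$$
Let $G$ be the matrix polynomial obtained by stacking the finitely many nonzero functions $t_a^{1/2}F^{[a+1]}$ in a column. Then $\norm{G(T)x}^2=\sum_at_a\norm{y_{a+1}}^2$. Since $\norm{F(V)}\leq1$, we deduce from \eqref{Phi}, \eqref{Row2} and \eqref{Duhamel} that
\begin{equation}\label{Boot}
\norm{F(T)x}\leq\sqrt2+\norm{G(T)x}\leq\sqrt2+\kappa(T)\norm{G}_\infty.
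\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Let $\zeta\in\Tdb$ and let $v\in\Cdb^m$ be a unit vector. By Lemma \ref{Strong},
$$
\norm{G(\zeta)v}^2=\sum_{n\geq0}\alpha_n^2\sum_{a=0}^n\norm{F^{[a+1]}(\zeta)v}^2
\leq11\sum_{n\geq0}(n+1)\alpha_n^2=11\sum_{a\geq0}t_a\leq\frac14 .
$$
Thus \eqref{Boot} gives $\kappa(T)\leq\sqrt2+\frac12\kappa(T)$. As $\kappa(T)$ is finite, $\kappa(T)\leq2\sqrt2\leq3$.
\end{proof}

\section{Automatic similarity for commuting products}\label{Automatic}
We prove Theorem \ref{Th12} in the following form, which implies it by Paulsen's theorem.

\begin{theorem}\label{Th41}
Assume \eqref{Dini} and let $d\geq1$. There is a constant $C=C(\eps,d)$ such that $\kappa(A_1\cdots A_d)\leq C$ for all commuting $A_1,\ldots,A_d\in\K(\eps)$.
\end{theorem}

We need averaging weights which are smooth at scale $n$, and such that each mass moves by at most one step when $n$ is replaced by $n+1$. The beta-binomial distributions have these properties. Let $d\mu(t)=30t^2(1-t)^2dt$ on $[0,1]$, a probability measure. Define nonnegative sequences $u_n,v_n$, supported in $\{0,\ldots,n\}$, by
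\begin{align*}
\sum_ku_n(k)z^k&=\int_0^1t(1-t+tz)^n\,d\mu(t),\\
\sum_kv_n(k)z^k&=\int_0^1(1-t)(1-t+tz)^n\,d\mu(t).
\end{align*}
Put $\pi_n=u_n+v_n$. This is a probability on $\{0,\ldots,n\}$, with generating function $\int_0^1(1-t+tz)^nd\mu(t)$. It follows that $\pi_{n+1}=u_n^++v_n$, hence
\begin{equation}\label{Polya}
\pi_{n+1}-\pi_n=u_n^+-u_n\qquad\hbox{and}\qquad\pi_n^+-\pi_{n+1}=v_n^+-v_n.
\end{equation}
Evaluating the beta integrals gives, for $0\leq k\leq n$,
\begin{equation}\label{Explicit}
u_n(k)=v_n(n-k)=\frac{30(k+1)(k+2)(k+3)(n-k+1)(n-k+2)}{(n+1)(n+2)\cdots(n+6)}.
\end{equation}
Let $\chi_n$ be the uniform probability on $\{0,\ldots,n+1\}$. By \eqref{Explicit}, there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{Flat}
\pi_n,\ \pi_n^+,\ \pi_{n+1}\ \leq\ C_1\chi_n,\qquad n\in\Ndb.
\end{equation}

Theorem \ref{Th41} will be deduced from Theorem \ref{Criterion} and three propositions.

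\begin{proposition}\label{Prop42}
There is an absolute constant $C_0$ with the following property. Let $\delta>0$ and set $e_n=C_0\min(\delta,\gamma_n)$. If $A\in\K(\eps)$ and $\norm{A}^2\leq1+\delta$, then for all $n\in\Ndb$,
\begin{equation}\label{Two}
(\pi_{n+1}-\pi_n)[A]\leq e_n\chi_n[A]\qquad\hbox{and}\qquad(\pi_n^+-\pi_{n+1})[A]\leq e_n\chi_n[A].
\end{equation}
\end{proposition}

In the next two statements, $e_n$ is as above and $\tau=\sum_ne_n$.

\begin{proposition}\label{Prop43}
If $A$ satisfies \eqref{Two}, has spectral radius less than $1$, and $\tau\leq\frac14$, then $\norm{A^k}^2\leq2$ for all $k\in\Ndb$.
\end{proposition}

\begin{proposition}\label{Prop44}
For each $d\geq1$ there is $\tau_d>0$ with the following property. Let $A_1,\ldots,A_d$ be commuting operators satisfying \eqref{Two}, with spectral radii less than $1$. If $\tau\leq\tau_d$, then $T=A_1\cdots A_d$ satisfies the assumptions of Theorem \ref{Criterion} for suitable $(S_n)$ and $(t_n)$.
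\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th41}]
By Lemma \ref{Sum}, $\sum_n\gamma_n<\infty$. By dominated convergence, $\tau\to0$ as $\delta\to0$. Fix $\delta=\delta(\eps,d)$ such that $\tau\leq\tau_d$.

Let $0<r<1$. By Lemma \ref{Damp}, the operators $rA_i$ belong to $\K(\eps)$, and their spectral radii are less than $1$. Equip $H$ with the norm that Lemma \ref{Renorm} associates with this family. For that norm, Propositions \ref{Prop42} and \ref{Prop44} and Theorem \ref{Criterion} give $\kappa(r^dA_1\cdots A_d)\leq3$. For the original norm we therefore have
$$
\norm{F(r^dA_1\cdots A_d)}\leq3M(\eps,\delta,d)\norm{F}_\infty
$$
for every matrix polynomial $F$. It remains to let $r\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop42}]
Let $w$ be $u_n$ or $v_n$. Fix $x\in H$, and write $b_k=\norm{A^kx}^2$ and $N=n+1$. By \eqref{Polya}, it suffices to show that
\begin{equation}\label{Goal}
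\sum_kw(k)(b_{k+1}-b_k)\lesssim\frac{\min(\delta,\gamma_n)}{N}\sum_{k=0}^{n+1}b_k.
\end{equation}
The estimate with $\delta$ follows from $b_{k+1}-b_k\leq\delta b_k$ and $w(k)\lesssim1/N$.

For the estimate with $\gamma_n$, put $g_k=w(k)^{1/2}$. We claim that
\begin{equation}\label{Smooth}
g_k^2\lesssim N^{-1}\qquad\hbox{and}\qquad(g_k-g_{k-1})^2\lesssim N^{-3},\qquad0\leq k\leq n+1.
\end{equation}
By symmetry we may take $w=u_n$. The last expression in \eqref{Explicit} vanishes for $k=-1$ and $k=n+1$. Hence on the whole range $-1\leq k\leq n+1$, $g_k$ is the product of a constant of size $O(N^{-3})$ and of the two factors
$$
\sqrt{(k+1)(k+2)(k+3)}\qquad\hbox{and}\qquad\sqrt{(n-k+1)(n-k+2)}.
$$
The first factor is $O(N^{3/2})$ and has increments $O(N^{1/2})$. The second is $O(N)$ and has increments $O(1)$. This proves \eqref{Smooth}.

By Lemma \ref{Window} and \eqref{Smooth}, for any $0<s\leq1$,
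$$
\sum_kw(k)(b_{k+1}-b_k)\lesssim\frac1N\Bigl(\frac{1}{sN^2}+s\,\eps(s)\Bigr)\sum_{k=0}^{n+1}b_k .
$$
Taking the infimum over $s$ completes the proof of \eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop43}]
The number $L=\sup_k\norm{A^k}^2$ is finite, and $A^{*j}\chi_n[A]A^j\leq LI$ for all $j,n$. Note that $\pi_0[A]=I$. Summing the first inequality in \eqref{Two} gives $\pi_n[A]\leq(1+\tau L)I$. For $0\leq i<n$, the second one gives
$$
A^{*(n-i)}\pi_i[A]A^{n-i}\leq A^{*(n-i-1)}\pi_{i+1}[A]A^{n-i-1}+e_iLI.
$$
Summing over $i$, we obtain $A^{*n}A^n\leq\pi_n[A]+\tau LI\leq(1+2\tau L)I$. Thus $L\leq1+2\tau L$, and so $L\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop44}]
Write $A=(A_1,\ldots,A_d)$. Let $c=dC_1^{d-1}$ and $\tau_d=\bigl(44\,c\,2^d(d+2)\bigr)^{-1}$, and assume that $\tau\leq\tau_d$. By Proposition \ref{Prop43}, $\norm{A^k}^2\leq2^d$ for all $k\in\Ndb^d$. Define
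$$
R_n=\pi_n^{\otimes d}[A]\qquad\hbox{and}\qquad W_n=\chi_n^{\otimes d}[A].
$$
Then $R_0=I$ and $T^*R_nT=(\pi_n^+)^{\otimes d}[A]$. We claim that
\begin{equation}\label{Rn}
R_{n+1}\leq R_n+ce_nW_n\qquad\hbox{and}\qquad T^*R_nT\leq R_{n+1}+ce_nW_n.
\end{equation}
Indeed, let $(p,q)$ be either $(\pi_{n+1},\pi_n)$ or $(\pi_n^+,\pi_{n+1})$. We have
$$
p^{\otimes d}-q^{\otimes d}=\sum_{i=1}^dp^{\otimes(i-1)}\otimes(p-q)\otimes q^{\otimes(d-i)}.
$$
By \eqref{Two}, $\bigl(e_n\chi_n-(p-q)\bigr)[A_i]\geq0$. Apply Lemma \ref{Combine} (2) with $B=A_i$ and the family $(A_l)_{l\neq i}$, using the weight $p$ for $l<i$ and $q$ for $l>i$. Together with \eqref{Flat}, this gives
\begin{align*}
\bigl(p^{\otimes(i-1)}\otimes(p-q)\otimes q^{\otimes(d-i)}\bigr)[A]
&\leq e_n\bigl(p^{\otimes(i-1)}\otimes\chi_n\otimes q^{\otimes(d-i)}\bigr)[A]\\
&\leq C_1^{d-1}e_nW_n.
\end{align*}
Summing over $i$ proves \eqref{Rn}.

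The operator $W_n$ is the average of $A^{*k}A^k$ over the cube $\{0,\ldots,n+1\}^d$, and $T^*W_nT$ is the average over $\{1,\ldots,n+2\}^d$. The second cube has at most $d(n+2)^{d-1}$ points outside the first. Hence
\begin{equation}\label{Wn}
0\leq W_n\leq2^dI\qquad\hbox{and}\qquad T^*W_nT\leq W_n+\frac{d\,2^d}{n+2}\,I.
\end{equation}

We now set
$$
S_n=R_n+c\sum_{i\geq n}e_iW_i\qquad\hbox{and}\qquad t_n=c\,2^d\Bigl(2e_n+d\sum_{i\geq n}\frac{e_i}{i+2}\Bigr).
$$
By the first inequality in \eqref{Rn}, $(S_n)$ is nonincreasing. Also $I\leq S_0\leq(1+c2^d\tau)I\leq2I$. Since $\sum_{k\in\Ndb^d}\norm{A^k}^2<\infty$, we have $\norm{W_n}\to0$. As $R_n\leq C_1^dW_n$, it follows that $\norm{S_n}\to0$. By the second inequality in \eqref{Rn} and by \eqref{Wn},
$$
T^*S_nT\leq R_{n+1}+ce_nW_n+c\sum_{i\geq n}e_i\Bigl(W_i+\frac{d\,2^d}{i+2}\,I\Bigr)\leq S_{n+1}+t_nI.
$$
Finally, $(t_n)$ is nonincreasing because $(e_n)$ is, and
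$$
\sum_nt_n\leq c\,2^d(2+d)\tau\leq\frac1{44}.
$$
The spectral radius of $T$ is less than $1$, so all the assumptions hold.
\end{proof}

\section{Sharpness and applications}\label{Sharp}
In Theorem \ref{Th11}, (iii)$\Rightarrow$(i) follows from Theorem \ref{Th41} with $d=1$, and (i)$\Rightarrow$(ii) is clear. The remaining implication (ii)$\Rightarrow$(iii) is given by the next result.

\begin{proposition}\label{Example}
If \eqref{Dini} fails, then $\K(\eps)$ contains a weighted shift which is not power bounded.
\end{proposition}

\begin{proof}
Replacing $\eps$ by $\min(\eps,1)$ shrinks the class and keeps the integral divergent. So we may assume that $\eps\leq1$. Let $\gamma_n$ be given by \eqref{gamma}, and put
$$
w_n=1+c\gamma_n\quad(n\geq0),\qquad w_{-1}=w_0,\qquad c=\tfrac1{56}.
$$
Let $T$ be the shift on $\ell^2(\Ndb)$ defined by $(Tx)_n=w_{n-1}x_{n-1}$, where $x_{-1}=0$. By Lemma \ref{Sum}, $\norm{T^n}\geq w_0\cdots w_{n-1}\to\infty$.

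Taking $s=1/(n+1)$ in \eqref{gamma} gives $\gamma_n\leq2/(n+1)$. Hence $w_n\to1$ and $\sigma(T)\subset\overline{\Ddb}$. Further, \eqref{gamma} shows that $\gamma_{n-1}\leq(1+1/n)^2\gamma_n$ for $n\geq1$. Therefore
\begin{equation}\label{Ex1}
0\leq w_{n-1}-w_n\leq\frac{12c}{(n+1)^2},\qquad n\geq0.
\end{equation}
Let $s>0$ and $\lambda=1+s$. Testing \eqref{gamma} at $\min(s,1)$, we obtain
\begin{equation}\label{Ex2}
s\gamma_n\leq\frac{\lambda}{(n+1)^2}+s^2\eps(s).
\end{equation}
For $x\in\ell^2(\Ndb)$, expanding the squares gives
\begin{align*}
\norm{(\lambda-T)x}^2={}&\lambda\sum_{n\geq0}w_{n-1}|x_n-x_{n-1}|^2\\
&+\sum_{n\geq0}\bigl((\lambda-w_n)^2-\lambda(w_{n-1}-w_n)\bigr)|x_n|^2.
\end{align*}
By Hardy's inequality, the first term is at least $\frac{\lambda}{4}\sum_n(n+1)^{-2}|x_n|^2$. In the second, we use $(\lambda-w_n)^2\geq s^2-2cs\gamma_n$ together with \eqref{Ex1} and \eqref{Ex2}. As $14c=\frac14$, the terms involving $(n+1)^{-2}$ cancel and we are left with
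$$
\norm{(\lambda-T)x}^2\geq s^2\bigl(1-2c\,\eps(s)\bigr)\norm{x}^2\geq\frac{s^2}{(1+\eps(s))^2}\norm{x}^2.
$$
This is \eqref{Keps} for $\lambda>1$. The general case follows because $T$ is unitarily equivalent to $\zeta T$ for every $\zeta\in\Tdb$.
\end{proof}

Recall that $A$ is a $\rho$-contraction if there is a unitary $U$ on a Hilbert space containing $H$ such that $A^n=\rho P_HU^n|_H$ for all $n\geq1$. These classes increase with $\rho$. The case $\rho=2$ consists of the operators with numerical radius at most $1$. Every $\rho$-contraction satisfies
\begin{equation}\label{rho}
(\rho-2)\norm{(I-zA)x}^2+2\,{\rm Re}\,\langle(I-zA)x,x\rangle\geq0,\qquad|z|\leq1,\ x\in H.
\end{equation}
See \cite[Section I.11]{SFBK} for these facts.

\begin{proof}[Proof of Corollary \ref{Cor13}]
We may assume that all the factors are $\rho$-contractions for the same $\rho>2$. Let $A$ be one of them. Since $\norm{A^n}\leq\rho$, we have $\sigma(A)\subset\overline{\Ddb}$ and \eqref{Kreiss} holds with $K=\rho$. Let $0<s\leq1/(\rho-2)$ and $|z|=1$, and put $y=(I-zA)x$. By \eqref{rho},
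$$
\norm{(1+s-zA)x}^2=\norm{y}^2+2s\,{\rm Re}\,\langle y,x\rangle+s^2\norm{x}^2\geq s^2\norm{x}^2 .
$$
Thus $A\in\K(\eps)$, where $\eps=0$ on $(0,1/(\rho-2)]$ and $\eps=\rho-1$ elsewhere. Theorem \ref{Th12} applies.
\end{proof}

Because an excess is allowed in \eqref{Keps}, the condition survives conformal changes of variable. This gives our last result. When $\eps=0$ it is contained in \cite[Theorem 2]{DEY}, which allows less regular boundaries. See also \cite[Theorem D]{PT}.

\begin{corollary}\label{Domain}
Assume \eqref{Dini}. Let $\Omega$ be a bounded Jordan domain with regular real-analytic boundary, and write $d(\lambda)={\rm dist}(\lambda,\Omega)$. Suppose that $\sigma(T)\subset\overline\Omega$ and
$$
\norm{(\lambda-T)^{-1}}\leq\frac{1+\eps(d(\lambda))}{d(\lambda)}
$$
for all $\lambda\notin\overline\Omega$ close enough to $\overline\Omega$. Then there is a constant $K$ such that $\norm{f(T)}\leq K\sup_\Omega\norm{f}$ for every matrix valued rational function $f$ with poles off $\overline\Omega$.
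\end{corollary}

\begin{proof}
For small $s_0>0$, a conformal map $\varphi\colon\Omega\to\Ddb$ extends to a conformal map from a neighbourhood of $\overline\Omega$ onto $\{|w|<1+3s_0\}$. Let $|w|=1+s$ with $0<s\leq s_0$, and let $\lambda=\varphi^{-1}(w)$. Below, $C$ denotes constants which do not depend on $w$. The function
$$
h_w(z)=\frac1{w-\varphi(z)}-\frac1{\varphi'(\lambda)(\lambda-z)}
$$
has a removable singularity at $\lambda$. It is bounded on the curve $\{|\varphi|=1+2s_0\}$, uniformly in $w$. Hence $\norm{h_w(T)}\leq C$.

We have $d(\lambda)\leq|\lambda-\varphi^{-1}(w/|w|)|\leq Cs$. Let $\lambda_0$ be a point of $\partial\Omega$ nearest to $\lambda$. If $s_0$ is small enough, Taylor's formula gives
$$
s\leq|\varphi(\lambda)-\varphi(\lambda_0)|\leq|\varphi'(\lambda)|\,d(\lambda)(1+Cs).
$$
It follows that
$$
\norm{(w-\varphi(T))^{-1}}\leq\frac{(1+Cs)(1+\eps(Cs))}{s}+C .
$$
Moreover $\sigma(\varphi(T))\subset\overline{\Ddb}$, and $(|w|-1)\norm{(w-\varphi(T))^{-1}}$ is bounded for $|w|\geq1+s_0$. So $\varphi(T)\in\K(\tilde\eps)$ for a nondecreasing $\tilde\eps$ which equals $C(\eps(Cs)+s)$ near $0$. This function satisfies \eqref{Dini}, hence $\varphi(T)$ is similar to a contraction by Theorem \ref{Th11}. We conclude by writing $f(T)=(f\circ\varphi^{-1})(\varphi(T))$, where $f\circ\varphi^{-1}$ is holomorphic near $\overline{\Ddb}$.
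\end{proof}

\section{Appendix: Triangular factorisation and strong summability}\label{Appendix}
Here we prove the two lemmas used in Section \ref{Approx}. The first is an interpolation result for triangular operators, of the kind studied by Lance \cite{La} and Arveson \cite{Ar}.

\begin{lemma}\label{Triangular}
Let $H,H'$ be Hilbert spaces. Let $X=(X_i)_{i\geq0}\colon H\to\ell^2(H')$ and $Y=(Y_i)_{i\geq0}\colon H\to\ell^2(H)$ be bounded operators such that
$$
\sum_{i\geq n}\norm{Y_ix}^2\leq\sum_{i\geq n}\norm{X_ix}^2,\qquad n\in\Ndb,\ x\in H.
$$
Then there is a contraction $U\colon\ell^2(H')\to\ell^2(H)$ such that $UX=Y$ and, for each $n$, $U$ maps sequences supported in $\{0,\ldots,n\}$ to sequences supported in $\{0,\ldots,n\}$.
\end{lemma}

\begin{proof}
Let $Z_n$ be the square root of the positive operator $\sum_{i\geq n}(X_i^*X_i-Y_i^*Y_i)$. For $x\in H$ we have $Z_nx\to0$ and
$$
\norm{Y_nx}^2+\norm{Z_nx}^2=\norm{X_nx}^2+\norm{Z_{n+1}x}^2 .
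$$
Hence there are contractions $U_n\colon H'\oplus H\to H\oplus H$ such that
$$
U_n(X_nx,Z_{n+1}x)=(Y_nx,Z_nx),\qquad x\in H.
$$
Let $\xi\in\ell^2(H')$ be supported in $\{0,\ldots,N\}$. Put $\eta_n=z_n=0$ for $n>N$, and define
$$
(\eta_n,z_n)=U_n(\xi_n,z_{n+1}),\qquad n=N,N-1,\ldots,0.
$$
The sequence $\eta$ does not depend on the choice of $N$, and it depends linearly on $\xi$. Summing the inequalities $\norm{\eta_n}^2+\norm{z_n}^2\leq\norm{\xi_n}^2+\norm{z_{n+1}}^2$ gives $\norm{\eta}\leq\norm{\xi}$. So $\xi\mapsto\eta$ extends to a contraction $U$ with the required support property.

Now take $\xi=(X_0x,\ldots,X_Nx,0,\ldots)$. For $n\leq N$,
$$
(Y_nx-\eta_n,Z_nx-z_n)=U_n(0,Z_{n+1}x-z_{n+1}).
$$
The same summation gives $\sum_{n\leq N}\norm{Y_nx-\eta_n}^2\leq\norm{Z_{N+1}x}^2$. Letting $N\to\infty$, we obtain $UXx=Yx$.
\end{proof}

The second lemma is a form of the Hardy--Littlewood strong summability estimate for bounded power series.

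\begin{lemma}\label{Strong}
Let $F(z)=\sum_bF_bz^b$ be a matrix polynomial with $\norm{F}_\infty\leq1$, and let $F^{[a]}(z)=\sum_bF_{a+b}z^b$. Then for any $\zeta\in\Tdb$ and any unit vector $v$,
$$
\sum_{a=0}^n\norm{F^{[a+1]}(\zeta)v}^2\leq11(n+1),\qquad n\in\Ndb.
$$
\end{lemma}

\begin{proof}
For $|z|<1$ we have
$$
\sum_{a\geq0}z^aF^{[a+1]}(\zeta)v=\frac{F(\zeta)v-F(z)v}{\zeta-z},
$$
and the norm of this vector is at most $2/|\zeta-z|$. Parseval's identity on the circle of radius $r<1$ gives
$$
\sum_{a\geq0}r^{2a}\norm{F^{[a+1]}(\zeta)v}^2\leq\frac4{1-r^2}.
$$
Take $r^2=n/(n+1)$. Then $r^{2a}\geq1/e$ for $0\leq a\leq n$, and the result follows from $4e\leq11$.
\end{proof}

\end{document}
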